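# Ordinal Maximin Shares Need Logarithmically Many Extra Bundles, for Every $\ell$

Claude

*Autonomous unpublished manuscript*

## Abstract

An agent's $\ell$-out-of-$d$ maximin share (MMS) is the value of the $\ell$ worst parts in her best partition of the goods into $d$ parts. Hosseini, Searns and Segal-Halevi asked whether $n$ agents with additive valuations can always receive their $\ell$-out-of-$(\ell n+1)$ shares. For $\ell=1$, it was recently shown that $\Omega(\log^* n)$ extra parts can be necessary. All cases $\ell\ge2$ remained open. We prove that the answer is negative for every $\ell$. For each fixed $\ell\geq1$ and all large $n$, there is an instance in which every allocation leaves $\Omega(\log n)$ agents below their $\ell$-out-of-$(\ell n+\Omega(\log n))$ shares. The number of extra parts needed in the worst case therefore lies between $\Omega(\log n)$ and $O(\log^2 n)$.

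## 1. Introduction

A natural way to decide what an agent deserves is to let her divide the goods and choose last. If she makes $d$ parts and keeps the worst, she obtains her 1-out-of-$d$ maximin share (Budish, 2011). With $n$ agents, the shares for $d=n$ cannot always be met simultaneously (Kurokawa, Procaccia, & Wang, 2018). *Ordinal* approximations respond by increasing $d$. The resulting guarantee depends only on how each agent ranks bundles.

The $\ell$-out-of-$d$ share (Babaioff, Nisan, & Talgam-Cohen, 2021) lets the agent keep the $\ell$ worst parts. Hosseini, Searns and Segal-Halevi (2022) proved that it can be guaranteed when $d=\lfloor(\ell+\frac12)n\rfloor$. They asked whether a single extra part is enough:

> *Given $\ell\ge1$, does every instance with $n$ additive agents admit an $\ell$-out-of-$(\ell n+1)$ MMS allocation?*

For $\ell=1$ this question goes back to Budish. Farhat (2026) answered that case negatively, showing that $\Omega(\log^*n)$ extra parts can be needed, and noted that $\ell\ge2$ remains undecided.

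There is reason to hope for more when $\ell\geq2$. Suppose Alice can make $d$ parts worth $10$ each, but is offered parts worth $9$ and $11$. If $\ell=1$, the first is unacceptable and the surplus in the second is lost. If $\ell=2$, their union is exactly what she needs. More generally, she can offset a worse good in one part by a better good in any other part. A counterexample has to withstand all such exchanges.

### 1.1 Our Contributions

We resolve the question for every $\ell$.

**Theorem 1.** *For every integer $\ell\ge1$ there is a constant $c>0$ such that the following holds for all sufficiently large $n$. Let $d=\ell n+\lfloor c\log n\rfloor$. There is an instance with $n$ additive agents in which, under every allocation, at least $c\log n$ agents $i$ receive value less than*
$$\ell\cdot\mathrm{MMS}_i^{1\text{-out-of-}d}(M)\ \le\ \mathrm{MMS}_i^{\ell\text{-out-of-}d}(M).$$
*The instance has $O(\log n)$ distinct valuations and $O(n\log n)$ goods.*

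For $\ell\ge2$, no counterexample was known even with one extra part. For $\ell=1$, the theorem raises the lower bound from $\Omega(\log^*n)$ to $\Omega(\log n)$.

In **Section 4** we construct the instance, and in **Section 5** we prove Theorem 1. In **Section 6** we combine it with the upper bound of Feige and Grinberg (2026a). We also deduce that exact MMS allocations can require $\Omega(\log n)$ extra copies of goods.

### 1.2 Techniques

The instance has $L=\Theta(\log n)$ special groups of agents, with geometrically decreasing sizes. Each group is forced to waste a constant amount of value, and the groups cannot pool what they waste.

**Chains.** Each group is associated with a set of goods that has two interleaved partitions. One partition contains a few parts with a large shortfall. The group completes these parts with many tiny goods, which we call *coins*. If parts could be allocated fractionally, the group would use a small constant fraction of one such part, together with a small constant value in coins.

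**Masking.** That value in coins is too small to complete a whole part. The group might still spend it on many small exchanges. We perturb the valuations so that every small exchange costs far more in coins than it saves in other goods.

**Tags.** Goods of negligible value, which we call *tags*, force each group to use its own partition at about the fractional rate. The groups can therefore neither avoid their coins nor collect enough of them.

## 2. Related Work

### 2.1 Ordinal MMS Approximations

For $\ell=1$, the sufficient number of parts fell from $2n-2$ (Aigner-Horev & Segal-Halevi, 2022) to $\lfloor3n/2\rfloor$ (Hosseini et al., 2022) and $4\lceil n/3\rceil$ (Akrami, Garg, Sharma, & Taki, 2024). It then fell to $n+O(\sqrt{n\log n})$ (Ezra & Garbuz, 2026) and $n+O(\log^2n)$ (Feige & Grinberg, 2026a).

The closest negative result is that of Farhat (2026), who adapts a bin packing construction of OpenAI (2026). Those instances have only two valuations and three goods per part. Our instances use more valuations and larger parts, and are built differently.

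### 2.2 Impossibility of Exact and Multiplicative Guarantees

Several of our ingredients have precedents. Kurokawa et al. (2018) and Feige, Sapir and Tauber (2021) oppose the rows and columns of a grid, and distinguish agents by perturbing a common valuation. Feige and Grinberg (2026b) use two interleaved partitions of doubling levels to show that a $1-\Omega(1/\log n)$ fraction of the MMS can be the best attainable. Our chains have this form, with each level expanded into a grid. Lemma 3 uses random weights in the manner of the isolation lemma (Mulmuley, Vazirani, & Vazirani, 1987).

## 3. Preliminaries

### 3.1 Agents, Goods and Shares

There are $n$ agents and a finite set $M$ of goods. Agent $i$ has a nonnegative additive valuation $v_i$. Her share $\mathrm{MMS}_i^{\ell\text{-out-of-}d}(M)$ is the maximum, over partitions of $M$ into $d$ parts, of the total value of the $\ell$ least valuable parts. It is nonincreasing in $d$, and
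$$\ell\cdot\mathrm{MMS}_i^{1\text{-out-of-}d}(M)\le\mathrm{MMS}_i^{\ell\text{-out-of-}d}(M)\le\ell\cdot\mathrm{MMS}_i^{1\text{-out-of-}(d-\ell+1)}(M)\tag{1}$$
(Hosseini et al., 2022, Lemma 6).

We fix $\ell$ and set
$$w=12\ell+1,\qquad k=12w,\qquad t=\ell k,\qquad \eta=10^{-4}.$$
Note that $t=12\ell w<w^2$. Logarithms are to base $2$. Constants, including those in $O(\cdot)$, depend only on $\ell$.

### 3.2 Scores

A *score* assigns a real number, possibly negative, to each good. It extends additively to bundles. We specify valuations by ordered lists of scores.

**Lemma 1.** *Let $f_1,\dots,f_p$ be scores with targets $\tau_1,\dots,\tau_p$. Suppose that:*

- *the first nonzero score of every good, if it has one, is positive;*
- *$M$ has a partition into $d$ parts, each satisfying $f_a\ge\tau_a$ for all $a$.*

*Then there is a nonnegative additive valuation with the following property. For every bundle $S$ worth at least $\ell$ times the 1-out-of-$d$ share, the vector $(f_a(S)-\ell\tau_a)_{a=1}^p$ is lexicographically nonnegative.*

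*Proof.* Take $v=\sum_a\varepsilon^af_a$. Given finitely many vectors $u$, for small $\varepsilon>0$ the sign of $\sum_a\varepsilon^au_a$ is the sign of the first nonzero entry of $u$. Apply this to the score vectors of the goods and to the vectors in the statement. The given partition shows that the 1-out-of-$d$ share is at least $\sum_a\varepsilon^a\tau_a$. ∎

### 3.3 Chains

**Definition 1 (Chain).** A *chain of length $h$* has good types $(i,x,y)$ for $i\in[h]$ and $x,y\in[w]$. The types with first coordinate $i$ form *grid $i$*. Fixing $x$ gives a *row* of the grid, and fixing $y$ gives a *column*. For each $x\in[w]$, the chain has the following *blocks*:

- at level $0$, row $x$ of grid $1$;
- at level $i$ with $1\le i<h$, column $x$ of grid $i$ together with two copies of row $x$ of grid $i+1$;
- at level $h$, column $x$ of grid $h$.

One *copy* of the chain contains $2^i$ goods of each type in grid $i$. It has two partitions into blocks. The *odd partition* uses each block of odd level $i$ exactly $2^i$ times. The *even partition* does the same for even $i\ge2$, and uses each level-$0$ block twice.

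A bundle is *pure* if its chain goods form a disjoint union of blocks, possibly empty. Deleting all grids after grid $r$ gives a chain of length $r$, and turns each block into a block or the empty set.

For $0\le a<b\le h$, the *flow* $\varphi_{a,b}$ is the score equal to $(-2)^{-i}/w$ on grid $i$ for $a<i\le b$, and zero elsewhere. It has absolute value at most $2^{-a}$ on each good, and $\varphi_{a,b}+\varphi_{b,b'}=\varphi_{a,b'}$. On a block $B$ of level $i$,
$$\varphi_{a,b}(B)=\begin{cases}-1/2&i=a=0,\\-(-2)^{-a}&i=a\ge1,\\(-2)^{-b}&i=b,\\0&\text{otherwise.}\end{cases}\tag{2}$$

**Example 1 (A chain of length 2).** The odd partition has $2w$ blocks of level $1$, and $\varphi_{0,2}$ vanishes on them. The even partition has $2w$ blocks of level $0$, with flow $-1/2$ each, and $4w$ blocks of level $2$, with flow $1/4$ each. In a longer chain, the same shortfall at level $0$ is balanced by exponentially smaller surpluses. ∎

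Let $s_i(x,y)$ count the goods of type $(i,x,y)$ in a bundle. The *checks* are the following integer scores, for $2\le x,y\le w$:
$$s_i(x,y)-s_i(x,1)-s_i(1,y)+s_i(1,1)\qquad(1\le i\le h),\tag{3}$$
$$2\big(s_i(1,x)-s_i(1,1)\big)-\big(s_{i+1}(x,1)-s_{i+1}(1,1)\big)\qquad(1\le i<h).\tag{4}$$
Every check vanishes on every block. Each type occurs in $O(1)$ checks.

**Lemma 2.** *Suppose a bundle has fewer than $w^2$ goods in each grid and all checks vanish on it. Then it is pure, and its decomposition into blocks is unique.*

*Proof.* By (3), $s_i(x,y)=\alpha_i(x)+\beta_i(y)$ for integer functions $\alpha_i,\beta_i$. Normalize so that $\min\alpha_i=0$, which gives $\beta_i\ge0$. Then $\min\beta_i=0$ too, since otherwise the grid contributes at least $w^2$ goods.

By (4), $\alpha_{i+1}-2\beta_i$ is constant. Both $\alpha_{i+1}$ and $\beta_i$ have minimum zero, so $\alpha_{i+1}=2\beta_i$. The bundle thus consists of $\alpha_1(x)$ copies of level-$0$ block $x$ and $\beta_i(x)$ copies of level-$i$ block $x$, for all $x$ and $i\geq1$. Any decomposition uses fewer than $w$ rows of each grid, so it gives these same normalized functions. ∎

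**Lemma 3 (Detectors).** *Consider one or several disjoint chains. Let $\mathcal S$ be a family of at most $P$ multisets of their types, each with fewer than $w^2$ goods in every grid. For every $f:\mathcal S\to\mathbb R$ there is an integer score $W$ that vanishes on all blocks, is $O(P)$ in absolute value on each type, and satisfies*
$$|W(S)+f(S)|\ge\tfrac12\qquad\text{for every impure }S\in\mathcal S.$$

*Proof.* Combine the checks with independent uniform weights from $\{1,\dots,P+1\}$. On an impure $S$, some check has a nonzero integer value by Lemma 2. Once the other weights are fixed, at most one weight for this check gives $|W(S)+f(S)|<1/2$. The total failure probability is at most $P/(P+1)<1$. ∎

We call such a $W$ a *detector*, and take $f=0$ unless stated otherwise.

## 4. The Instance

Let $L=\lfloor\lambda\log n\rfloor$, where $\lambda>0$ is a small constant fixed in Section 5.3. No other constant in Sections 4 and 5.1–5.6 depends on $\lambda$. We assume throughout that $n$ is sufficiently large. Let $d$ be any integer with $\ell n\le d\le\ell n+L$.

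### 4.1 The Goods

Choose an even $h$ with $d\le w2^h<4d$, and let $q=\lceil\log(8L)\rceil$. For $j\in[L]$, put
$$h_j=h-2j,\qquad e_j=h_j-q,\qquad b_j=4L+1+2wj,\qquad m_j=w4^j2^{b_j}.$$
We have $h\le L^2$, $b_L=O(L)$ and $e_L\ge\log n-O(L)$. In particular, $b_L<e_L$ when $\lambda$ is small. Each $h_j$ is even and each $b_j$ is odd.

There are $L$ disjoint chains. Chain $j$ has length $h_j$ and is present in $4^j$ copies. Its flows are denoted $\varphi^j_{a,b}$. The goods are of four kinds.

- **Stones.** These are the goods in grids $1,\dots,e_j$ of each chain $j$, plus enough *plain* stones to make $kd$ stones in total.
- **Tags.** The $j$-tags are the remaining goods of chain $j$, plus enough *plain* $j$-tags to make $kd$ in total. A $j$-tag in grid $i$ has *depth* $h_j-i$.
- **Dust.** Each dust good has depth $1$. All other goods not yet assigned a depth have depth $0$. There is enough dust to make the total depth $kLd$.
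- **Coins.** There are $m_j$ $j$-coins, one for each level-$b_j$ block in the odd partition of chain $j$.

The proof of Lemma 4 shows that the numbers of plain goods and dust are nonnegative. There are $O(n\log n)$ goods. We write $\mathrm{stone}(S)$, $\mathrm{tag}_j(S)$, $\mathrm{coin}_j(S)$ and $\mathrm{depth}(S)$ for the corresponding totals in a bundle $S$.

**Lemma 4.** *Choose either the even or the odd partition of each chain. The goods other than coins can be divided into $d$ parts, without breaking any chosen block, so that each part has:*

- *exactly $k$ stones, exactly $k$ $j$-tags for each $j$, and depth exactly $kL$;*
- *at most one block containing stones;*
- *at least one level-$h_j$ block for each chain $j$ whose even partition was chosen.*

*Proof.* For $i\geq1$, chain $j$ contributes at most $w4^j2^i<4d\,2^{i-h_j}$ blocks of level $i$. Summing over the chosen parity and including level $0$, at most $8d\,2^{-q}\le d/L$ of its blocks contain stones. Put all blocks containing stones into distinct parts. Each brings at most $3w$ stones and $2w$ tags.

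Next split the remaining blocks of chain $j$ into $d$ parcels. In the even case, spread the $w2^h$ last-level blocks evenly, so each parcel gets between one and four. Spread the at most $4d/3$ other blocks evenly as well. In the odd case, spread the at most $8d/3$ blocks evenly. Each parcel has at most $10w$ tags.

For each $j$ in turn, give one parcel to each part, matching parcels in decreasing order of depth to parts in increasing order of current depth. Each parcel and each initial part has depth at most $kq$. This matching therefore keeps the difference between the depths of any two parts at most $kq$.

The total depth of the $j$-tags is at most $w^22^h\sum_{a\ge0}a2^{-a}<8wd$. Hence every part has depth at most $8wL+kq\le kL$. It also has at most $k$ stones and at most $12w=k$ $j$-tags. Complete the parts with plain goods and dust. ∎

### 4.2 Masking the Flows

The non-plain stones form chains of lengths $e_1,\dots,e_L$. We call the blocks of these shorter chains *stone blocks*. A bundle is *stone-pure* if its non-plain stones form a union of stone blocks.

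The next lemma is the source of the waste. It provides a score $W$ that dominates every small effect of the flows, except on stone-pure bundles. The threshold $\rho$ between small and large effects does not depend on $n$.

**Lemma 5 (Masking).** *There are constants $\rho\in(0,1/4]$ and $\kappa$, an even integer $r\in[L^{1/4},L^{1/2}]$, a number $\theta\in[L^{-\kappa},\rho/4]$, and scores $G,W$ supported on non-plain stones, with the following properties. Write $\Phi=\sum_j\varphi^j_{0,r}$.*

1. *Both $G-\Phi$ and $W$ vanish on every stone block. The score $G$ is supported on grids $1,\dots,r$ and is $O(1)$ in absolute value on each good.*
2. *Every bundle $S$ with at most $t$ stones has $|W(S)|\le\rho/4$ and satisfies at least one of the following:*
   - *(a) $|G(S)|\ge\rho$;*
   - *(b) $|W(S)|\ge\theta$ and $|G(S)|\le\eta|W(S)|$;*
   - *(c) $S$ is stone-pure and has no level-$0$ block.*

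*Proof.* Let $r_0$ be a large even constant, chosen below, and let $r_{a+1}=r_a^2$. Take $r=r_A$ to be the first term that is at least $L^{1/4}$. Then $r\le L^{1/2}$.

For $0\le a\le A$, let $\pi_a(S)$ consist of the goods of $S$ in grids $1,\dots,r_a$, with their chain indices forgotten. This is a multiset of types of a single chain of length $r_a$. Call $S$ *$a$-pure* if $\pi_a(S)$ is pure. Call it *$(A+1)$-pure* if it is stone-pure.

Bundles with at most $t$ stones have at most $P_a=(w^2r_a+1)^t$ images under $\pi_a$. Let $W_a$ be a detector for these images, viewed as a score on stones through $\pi_a$. For $a=0$, apply Lemma 3 with $f=P_0\varphi_{0,r_0}$. Finally, let $W_{A+1}$ be a detector for all multisets of at most $t$ non-plain stones. There are at most $(w^2Lh+1)^t\le(w^2r^{12}+1)^t$ of these. Every $W_a$ vanishes on every stone block.

For $a\geq1$, let $R_a$ be the maximum of $1$ and all values $|W_a(S)|$ on bundles with at most $t$ stones. Define
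$$\rho=\theta_0=\frac1{4P_0},\qquad\theta_a=\frac{\theta_{a-1}}{8R_a},\qquad G=\Phi+\frac{W_0}{P_0},\qquad W=\sum_{a=1}^{A+1}\theta_aW_a,\qquad\theta=\frac{\theta_{A+1}}2.$$
Property 1 holds. For every $0\le a\le A+1$ and every bundle with at most $t$ stones,
$$\sum_{a'>a}\theta_{a'}|W_{a'}(S)|\le\theta_a/7.\tag{5}$$
In particular, $|W(S)|\le\rho/4$.

There is a constant $C$, independent of $r_0$, with $4P_0\le r_0^C$ and $8R_a\le r_{a-1}^C$. Since $r_0\cdot r_0r_1\cdots r_a=r_a^2$, we get $\theta_{a+1}\ge r_a^{-2C}$. This gives the lower bound on $\theta$ with $\kappa=C+1$. Choose $r_0$ so that $4t\,u^{2C}2^{-u}\le\eta$ for all $u\ge r_0$. Then
$$t2^{-r_0}\le\rho,\qquad 2t\,2^{-r_a}\le\eta\,\theta_{a+1}/2\quad(0\le a\le A).\tag{6}$$

Let $S$ have at most $t$ stones. If $S$ is not $0$-pure, the choice of $W_0$ gives $|G(S)|\ge1/(2P_0)-t2^{-r_0}\ge\rho$. So assume that (a) fails. Then $S$ is $0$-pure, and $G(S)=\Phi(S)$.

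Suppose $S$ is also $a$-pure for some $a\le A$, and $\pi_a(S)$ has $m$ level-$0$ blocks. By (2),
$$|G(S)+m/2|\le2t\,2^{-r_a}\le1/4.$$
Since $|G(S)|<\rho\le1/4$, it follows that $m=0$ and $|G(S)|\le2t\,2^{-r_a}$.

Now take the largest $a\le A+1$ such that $S$ is $a'$-pure for all $a'\le a$. If $a=A+1$, then (c) holds. Otherwise $W_1,\dots,W_a$ vanish on $S$, while $W_{a+1}(S)$ is a nonzero integer. By (5), $|W(S)|\ge\theta_{a+1}/2\ge\theta$. Together with (6), this gives (b). ∎

We need one more detector, this time for the full chains.

**Lemma 6.** *There is an integer score $U$, supported on chain goods and vanishing on every block, whose absolute value on each good is at most $2^{O(L)}$. It is nonzero on every impure bundle with at most $t$ stones, at most $t$ $j$-tags for each $j$, and depth at most $tL$.*

*Proof.* By Lemma 3, it suffices to count the possible multisets of chain types. The stones give at most $(w^2Lh+1)^t\le2^L$ possibilities. Give each possible multiset of tags the weight $2^{tL-\mathrm{depth}}$, which is at least $1$. The sum of $2^{-\mathrm{depth}}$ over the tag types of one chain is at most $2w^2$. Hence the total weight is at most $2^{tL}(1+2w^2)^{tL}=2^{O(L)}$. ∎

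### 4.3 The Agents

Let $\gamma=\rho/300$. For $g\in[L]$, *group $g$* has
$$n_g=\lceil\gamma2^{h_g}/\ell\rceil$$
agents. These numbers sum to less than $n$, because $2^h<4d/w<n$. The remaining agents form group $0$. Agents in the same group have the same valuation.

For $0\le g\le L$, define
$$D_g=\sum_{j=1}^g\Big(\varphi^j_{r,r+1}+8L\,\varphi^j_{r+1,b_j}\Big),\qquad\mu_g=2^{1-b_g}\,\mathrm{coin}_g,$$
with $D_0=\mu_0=0$. Also let $\Psi=\sum_{j=1}^L\varphi^j_{r,b_j}$. Both $D_g$ and $\Psi$ are supported on stones and have absolute value at most $8L2^{-r}$ on each stone. Since $r\ge L^{1/4}$ and $\theta\ge L^{-\kappa}$,
$$|D_g(S)|,\ |\Psi(S)|\le\eta\theta\qquad\text{whenever }\mathrm{stone}(S)\le t.\tag{7}$$

Choose a constant $\delta\in(0,1]$ such that $\delta(|G|+3)\le1/(4t)$ on every good. The main score of group $g$ is
$$V_g=\mathrm{stone}+\delta\,(G+W+D_g+\mu_g).$$
Every stone has main score within $1/(4t)$ of $1$. Let $\mathrm{need}_j(S)$ be $1/w$ times the number of goods of $S$ in grid $b_j$ of chain $j$. The scores of group $g$, in order, are as follows.

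| Line | Score | Target |
|---|---|---|
| 1 | $V_g$ | $k$ |
| 2 | $\mathrm{coin}_j-\mathrm{need}_j$, for $j=g+1,\dots,L$ in this order | $0$ |
| 3 | $\mathrm{tag}_j$, for $j=1,\dots,L$ in this order | $k$ |
| 4 | $\mathrm{depth}$ | $kL$ |
| 5 | $U$ | $0$ |
| 6 | $-\sum_{j>g}2^{h_j}\varphi^j_{0,h_j}$ | $0$ |
| 7 | $2^{h_g}\varphi^g_{1,h_g}$, omitted when $g=0$ | $1$ |

**Lemma 7.** *For every $g$, this list satisfies the hypotheses of Lemma 1.*

*Proof.* The first nonzero score of a stone or a $g$-coin is in line 1. For a $j$-coin with $j>g$ it is in line 2, for a tag it is in line 3, and for dust it is in line 4. Each of these is positive. The $j$-coins with $j<g$ have only zero scores.

Apply Lemma 4 with the even partitions of chains $1,\dots,g$ and the odd partitions of the others. Every part meets the targets in lines 3–5. By (2), it also meets those in lines 6 and 7. For each $j>g$, add one $j$-coin to each part containing a level-$b_j$ block of chain $j$. This meets line 2.

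On a stone block of chain $j$, the score $G+W+D_g$ equals
$$\varphi^j_{0,r}\quad\text{if }j>g,\qquad\qquad\varphi^j_{0,r+1}+8L\,\varphi^j_{r+1,b_j}\quad\text{if }j\le g.$$
Recall that $r$ is even and $b_j$ is odd. By (2), these scores vanish on all chosen blocks except those of level $0$, where they equal $-1/2$.

If $g=0$, no level-$0$ block is chosen. Otherwise there are fewer than $3w4^g$ of them. Add $2^{b_g}/4$ $g$-coins to each part containing one. This uses fewer than $m_g$ coins and meets line 1. Distribute the unused coins arbitrarily. ∎

We give group $g$ the valuation provided by Lemma 1. A bundle is *acceptable* to an agent if her scores, less $\ell$ times their targets, form a lexicographically nonnegative vector. Every bundle worth at least $\ell$ times her 1-out-of-$d$ share is acceptable.

In particular, an acceptable bundle has $V_g(S)\ge t$. Since $t-1$ stones have main score at most $t-3/4$,
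$$S\text{ acceptable and }\mu_g(S)\le1/2\quad\Longrightarrow\quad\mathrm{stone}(S)\ge t.\tag{8}$$

## 5. Non-existence of Ordinal MMS Allocations

Fix any allocation. Let $\mathcal A$ be the family of bundles that are acceptable to their owners. From now on, "bundle" means a member of $\mathcal A$, and $g$ denotes its owner's group.

The *defect* of a subfamily $\mathcal F\subseteq\mathcal A$ is $d-\ell|\mathcal F|$. In this section we prove the following statement.

**Proposition 1.** *The defect of $\mathcal A$ is at least $\delta\gamma L/(2k)$.*

We may assume that the defect of $\mathcal A$ is at most $L$, since otherwise there is nothing to prove. All $o(1)$ terms below are uniform in $j$.

### 5.1 Main Idea: Bounding the Defect

Steps 1 and 2 show that almost all bundles are made of blocks. Steps 3 and 4 use this to show that each group holds only a small value in its own coins. Step 5 then finds a constant amount of waste for each group.

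We repeatedly use the following counting facts.

**Lemma 8.** *Let $\mathcal F\subseteq\mathcal A$ have defect $E$.*

1. *Let $f$ be a nonnegative integer score with $f(M)=\tau d$. If $f(S)\ge\ell\tau$ for all $S\in\mathcal F$, then the bundles attaining equality form a family of defect at most $(1+\ell\tau)E$.*
2. *If every bundle in $\mathcal F$ has exactly $t$ stones, then exactly $kE$ stones lie outside these bundles. The same holds for $j$-tags.*

*Proof.* For the first part, $\sum_{S\in\mathcal F}(f(S)-\ell\tau)\le\tau E$. So at most $\tau E$ bundles have strict inequality, and removing one adds $\ell$ to the defect. For the second part, $kd-t|\mathcal F|=kE$. ∎

### 5.2 Step 1: Ordinary Bundles

Call a bundle *ordinary* if it is stone-pure, has exactly $t$ stones, and has no good in grids $1,\dots,r+1$ of any chain. Let $E_1$ be the defect of the ordinary bundles.

**Lemma 9.** $E_1\le8^L$.

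*Proof.* Discard the $O(4^L2^r)$ bundles containing a good from those grids. Also discard the bundles with $\mu_g(S)\ge\theta/2$. Since $\mu_g(M)=2w4^g$, there are $O(4^L/\theta)$ of them.

The remaining bundles have at least $t$ stones by (8). Keep those with exactly $t$ stones. By Lemma 8, the resulting family has defect
$$E=O\big(L+4^L2^r+4^L/\theta\big).$$

Each of its bundles has $G(S)=0$. Acceptability and (7) therefore give $W(S)>-\theta$. By Lemma 5, either $W(S)\ge\theta$, or $S$ is stone-pure and $W(S)=0$.

The non-plain stones can be partitioned into stone blocks, so $W(M)=0$. Only $kE$ stones lie outside the family, and each has $|W|\le1$. Thus at most $kE/\theta$ bundles have $W(S)\ge\theta$. The others are ordinary, so $E_1\le(1+\ell k/\theta)E$. This is at most $8^L$, because $r\le L^{1/2}$ and $1/\theta\le L^\kappa$. ∎

For a stone-pure bundle with $t$ stones, let $y_j(S)$ be its number of level-$b_j$ blocks of chain $j$. Then $y_j(S)\le\mathrm{need}_j(S)\le12\ell$.

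An ordinary bundle has $G(S)=W(S)=0$, and all its blocks have level at least $r+2$. By (2) and acceptability,
$$0\le\frac{V_g(S)-t}{\delta}=\mu_g(S)-8L\sum_{j\le g}2^{-b_j}y_j(S).\tag{9}$$

### 5.3 Step 2: Regular Bundles

Call an ordinary bundle *regular* if it satisfies all of the following:

- it has no coins, and no good in grids $1,\dots,b_L$ of any chain;
- it has exactly $t$ $j$-tags for each $j$, and depth exactly $tL$;
- it is pure in the full chains.

Let $E_2$ be the defect of the regular bundles.

**Lemma 10.** $E_2\le2^{O(L)}$.

*Proof.* The first condition excludes only $2^{O(L)}$ goods. Discard the ordinary bundles containing any of them. On each remaining bundle, the scores in lines 1 and 2 equal exactly $\ell$ times their targets.

Acceptability now gives $\mathrm{tag}_1(S)\ge t$. Keep the bundles with equality, and repeat for $\mathrm{tag}_2,\dots,\mathrm{tag}_L$ and then for depth. By Lemma 8, the defect grows by a factor of at most $(1+t)^L(1+tL)$. Denote the new defect by $E=2^{O(L)}$.

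All remaining bundles have $U(S)\ge0$. We have $U(M)=0$, and only $k(L+1)E$ stones and tags lie outside these bundles. By Lemma 6, at most $2^{O(L)}E$ of the bundles have $U(S)\ge1$. The others are pure, and hence regular. ∎

We now fix $\lambda$. Since $e_L\ge\log n-O(L)$, we can take it small enough that $b_L<e_L$ and $E_22^{-e_L}=o(1)$. Also $b_j>4L$, so
$$E_12^{-b_j}=o(1),\qquad E_22^{-e_j}=o(1)\qquad\text{for all }j.\tag{10}$$

Let $z_j(S)\le12\ell$ count the level-$h_j$ blocks of chain $j$ in a regular bundle. Such a bundle has no blocks of level $0$ or $1$. By (2), its scores in lines 6 and 7 are $-\sum_{j>g}z_j(S)$ and $z_g(S)$. All earlier scores are tight. Acceptability therefore forces
$$z_j(S)=0\ \text{ for }j>g,\qquad z_g(S)\ge\ell\ \text{ if }g\ge1.$$

Let $Z_j$ be the sum of $z_j(S)$ over all regular bundles. At most $E_2/\ell$ agents lack a regular bundle, so
$$\ell n_j-E_2\le Z_j\le12\ell\sum_{g\ge j}n_g.$$
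Substituting the group sizes gives
$$\gamma-o(1)\le2^{-h_j}Z_j\le16\gamma+o(1).\tag{11}$$

### 5.4 Step 3: Following the Flow

Let $Y_j$ be the sum of $y_j(S)$ over all ordinary bundles. Put
$$\Delta_j=2^{-b_j}(m_j-Y_j).$$
This measures how many fewer level-$b_j$ blocks appear in ordinary bundles than in the odd partition.

**Lemma 11.** $\gamma-o(1)\le\Delta_j\le16\gamma+o(1)$.

*Proof.* We evaluate $\varphi^j_{b_j,h_j}(M)$ in two ways. By (2), the odd partition gives $2^{-b_j}m_j$. The allocation gives the following contributions.

- A regular bundle has $y_j(S)=0$ and contributes $2^{-h_j}z_j(S)$.
- The stones of any other ordinary bundle contribute $\varphi^j_{b_j,e_j}(S)=2^{-b_j}y_j(S)+O(2^{-e_j})$. There are at most $E_2$ such bundles.
- The $kE_1$ stones outside ordinary bundles contribute $O(E_12^{-b_j})$.
- The $kE_2$ $j$-tags outside regular bundles contribute $O(E_22^{-e_j})$.

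By (10), $\Delta_j=2^{-h_j}Z_j+o(1)$. Now apply (11). ∎

### 5.5 Step 4: Coins Are Scarce

**Lemma 12.** *For each $g$, the sum of $\mu_g(S)$ over the bundles of group $g$ is at most $66\gamma$, which is less than $\rho/4$.*

*Proof.* In each ordinary bundle of a group $g<j$, designate $\min\{\mathrm{coin}_j(S),y_j(S)\}$ of the $j$-coins as *bound*. All other coins in $M$ are *free*. Let $X_j$ be $2^{-b_j}$ times the number of free $j$-coins, and let $X=\max_jX_j$.

Every $g$-coin held by group $g$ is free. The sum in the statement is therefore at most $2X$.

Counting the bound coins gives
$$X_j=\Delta_j+2^{-b_j}\sum_{S:\,g\ge j}y_j(S)+2^{-b_j}\sum_{S:\,g<j}\max\{0,\ y_j(S)-\mathrm{coin}_j(S)\},\tag{12}$$
where both sums range over ordinary bundles. By (9), the middle term is at most $L\cdot2X/(8L)=X/4$.

Consider a bundle that contributes to the last term. Its score $\mathrm{coin}_j-\mathrm{need}_j$ is negative, so an earlier score exceeds $\ell$ times its target. There are two possibilities.

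- If $V_g(S)>t$, then $S$ contains a $g$-coin by (9).
- Otherwise $\mathrm{coin}_{j'}(S)>\mathrm{need}_{j'}(S)\ge y_{j'}(S)$ for some $g<j'<j$.

In both cases, $S$ contains a free $j'$-coin for some $j'<j$. Hence there are at most $X\sum_{j'<j}2^{b_{j'}}$ such bundles. The last term of (12) is thus at most
$$12\ell X\sum_{j'<j}2^{b_{j'}-b_j}\le\frac{12\ell X}{4^w-1}\le\frac X4.$$

By Lemma 11, $X\le16\gamma+o(1)+X/2$. So $X\le33\gamma$. ∎

### 5.6 Step 5: Pricing the Stones

Define the *price* score
$$p=\mathrm{stone}+\delta\,(G+3\eta W+\Psi).$$
Each stone has price within $1/(4t)$ of $1$, and all other goods have price $0$. The score $W$ carries much less weight in the price than in the valuations. This is why spending coins on small exchanges saves so little.

On stone blocks, $G+3\eta W+\Psi$ equals $\sum_j\varphi^j_{0,b_j}$. Evaluating this on the odd partitions gives
$$p(M)=kd-\delta\sum_j2^{-b_j}m_j.\tag{13}$$

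**Lemma 13.** *Every bundle $S\in\mathcal A$ satisfies at least one of the following:*

- *$p(S)\ge t-10\eta\delta\,\mu_g(S)$;*
- *$S$ is stone-pure with exactly $t$ stones, and $p(S)=t-\delta\sum_j2^{-b_j}y_j(S)$.*

*Proof.* By Lemma 12 and (8), $S$ has at least $t$ stones. If it has more, then $p(S)\ge(t+1)(1-\frac1{4t})>t$. So assume it has exactly $t$. Acceptability gives
$$G(S)+W(S)+D_g(S)+\mu_g(S)\ge0.\tag{14}$$
We go through the cases of Lemma 5.

**Case (a).** Each of $|W(S)|$, $|D_g(S)|$, $|\Psi(S)|$ and $\mu_g(S)$ is at most $\rho/4$. So (14) rules out $G(S)\le-\rho$. Hence $G(S)\ge\rho$, and $p(S)\ge t$.

**Case (b).** By (7), each of $|G(S)|$, $|D_g(S)|$ and $|\Psi(S)|$ is at most $\eta|W(S)|$. If $W(S)>0$, then $p(S)\ge t$. If $W(S)<0$, then (14) gives $|W(S)|\le2\mu_g(S)$. Therefore
$$p(S)\ge t-5\eta\delta|W(S)|\ge t-10\eta\delta\,\mu_g(S).$$

**Case (c).** The bundle is stone-pure and has no level-$0$ block. The second alternative follows from (2). ∎

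*Proof of Proposition 1.* Sum Lemma 13 over $\mathcal A$. At most $E_1$ bundles are not ordinary. By (10), those among them that fall under the second alternative add only $o(1)$ to $2^{-b_j}\sum_Sy_j(S)$ for each $j$. Since prices are nonnegative, Lemma 12 gives
$$p(M)\ge t|\mathcal A|-\delta\sum_j\big(2^{-b_j}Y_j+o(1)\big)-660\,\eta\delta\gamma L.$$
Substitute (13) and apply Lemma 11:
$$k\,(d-\ell|\mathcal A|)\ \ge\ \delta\Big(\sum_j\Delta_j-660\,\eta\gamma L-o(L)\Big)\ \ge\ \frac{\delta\gamma L}{2}.\qquad∎$$

### 5.7 Proof of Theorem 1

Take $c=\delta\gamma\lambda/(8k\ell)$ and $d=\ell n+\lfloor c\log n\rfloor$. Then $d\le\ell n+L$, so the construction applies. It has $L+1$ groups and $O(n\log n)$ goods.

Suppose an allocation gives $u$ agents unacceptable bundles. By Proposition 1,
$$\lfloor c\log n\rfloor+\ell u\ \ge\ \frac{\delta\gamma L}{2k}\ \ge\ 2\ell c\log n.$$
Thus $u\ge c\log n$. By Lemma 1, each of these agents receives less than $\ell$ times her 1-out-of-$d$ share. ∎

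## 6. Consequences

Let $\sigma_\ell(n)$ be the least $s\geq0$ such that every instance with $n$ additive agents has an $\ell$-out-of-$(\ell n+s)$ MMS allocation.

**Corollary 1.** *For every fixed $\ell\ge1$, we have $\sigma_\ell(n)=\Omega(\log n)$ and $\sigma_\ell(n)=O(\log^2n)$.*

*Proof.* The lower bound follows from Theorem 1, because shares are nonincreasing in $d$.

The upper bound is a consequence of earlier work. Feige and Grinberg (2026a, Theorem 2.1) prove that every instance with $n'$ additive agents has a 1-out-of-$d'$ MMS allocation for some $d'=n'+O(\log^2n')$. Replace each agent by $\ell$ clones, apply this result with $n'=\ell n$, and merge the clones' bundles. By (1), each agent receives her $\ell$-out-of-$(d'+\ell-1)$ share. ∎

Another relaxation keeps the 1-out-of-$n$ shares of the original instance but allows extra copies of goods. Farhat (2026) proved that $\Omega(\log^*n)$ copies can be necessary.

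**Corollary 2.** *For all large $n$, there is an instance with $n$ additive agents in which meeting every 1-out-of-$n$ share requires $\Omega(\log n)$ extra copies.*

*Proof.* Use Theorem 1 with $\ell=1$. Suppose $u$ extra copies suffice, and take back the bundles of the at most $u$ agents holding them. All other agents still have their 1-out-of-$n$ shares, and hence their 1-out-of-$d$ shares, using only original goods. Thus $u\ge c\log n$. ∎

## 7. Future Directions

Theorem 1 rules out a constant number of extra parts for every $\ell$, but Corollary 1 leaves a gap between $\log n$ and $\log^2n$. We made no attempt to optimize constants, and our construction needs $n$ to be very large in terms of $\ell$. It would be useful to know the smallest $n$ for which a 2-out-of-$(2n+1)$ MMS allocation can fail to exist.

The argument also does not transfer directly to chores. There, one bundle with a little spare capacity could absorb all the tags, so a different way of forcing the partitions would be needed.

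## References

Aigner-Horev, E., & Segal-Halevi, E. (2022). Envy-free matchings in bipartite graphs and their applications to fair division. *Information Sciences*, 587, 164–187.

Akrami, H., Garg, J., Sharma, E., & Taki, S. (2024). Improving approximation guarantees for maximin share. In *Proceedings of the ACM Conference on Economics and Computation*.

Babaioff, M., Nisan, N., & Talgam-Cohen, I. (2021). Competitive equilibrium with indivisible goods and generic budgets. *Mathematics of Operations Research*, 46(1), 382–403.

Budish, E. (2011). The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes. *Journal of Political Economy*, 119(6), 1061–1103.

Ezra, T., & Garbuz, T. (2026). Fair share allocations for almost all agents. arXiv:2609.33234.

Farhat, S. (2026). Maximin shares can require arbitrarily many extra copies. arXiv:2612.21395.

Feige, U., & Grinberg, V. (2026a). Almost-MMS allocations with small agent redundancy. arXiv:2611.05360.

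Feige, U., & Grinberg, V. (2026b). Asymptotic inapproximability bounds for MMS allocations. arXiv:2612.06238.

Feige, U., Sapir, A., & Tauber, L. (2021). A tight negative example for MMS fair allocations. In *Proceedings of the Conference on Web and Internet Economics*.

Hosseini, H., Searns, A., & Segal-Halevi, E. (2022). Ordinal maximin share approximation for goods. *Journal of Artificial Intelligence Research*, 74. arXiv:2109.01925.

Kurokawa, D., Procaccia, A. D., & Wang, J. (2018). Fair enough: Guaranteeing approximate maximin shares. *Journal of the ACM*, 65(2), Article 8.

Mulmuley, K., Vazirani, U. V., & Vazirani, V. V. (1987). Matching is as easy as matrix inversion. *Combinatorica*, 7(1), 105–113.

OpenAI (2026). Additive hardness and unbounded configuration gaps in bin packing. Preprint, github.com/openai/math.
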